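\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.8]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Kz}{\mathrm{K}_0}
\newcommand{\T}{\mathrm{T}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\dt}{\mathrm{d}_\tau}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[AF-Villadsen algebras: growth and seed spaces]{On the classification of AF-Villadsen algebras: the exact growth condition and a change of seed space}
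\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elliott and Niu classified the AF-Villadsen algebras over a fixed seed space by the $\Kz$-group and the comparison radius function, assuming this function to be continuous and strictly positive. It is shown that their invariant determines the algebra if, and only if, the function is continuous, and that without continuity even the addition of the trace simplex does not make it complete. It is also shown that the seed space need not be fixed: the classification holds jointly over all compact acyclic manifolds, whatever their dimension and fundamental group. The range of the invariant is computed.
\end{abstract}

\maketitle

\section{Introduction}

The simple AH algebras of Villadsen \cite{V} lie outside the classification by K-theory and traces. In \cite{ELN}, Elliott, Li, and Niu showed that, over a fixed well-behaved seed space, those modelled on a UHF algebra are classified by $\Kz$ and the radius of comparison. For a general Bratteli diagram one number is not enough (Hirshberg and Phillips \cite{HP}). In \cite{EN}, Elliott and Niu replaced it by the comparison radius function $r_A$ (their $r^{(0)}_\infty$), an affine function on the state space of $\Kz(A)$, and proved that
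$$\Inv(A):=(\Kz(A),\Kz^+(A),[1_A],r_A)$$
is a complete invariant under two restrictions. The algebras must have the same seed space, and $r_A$ must be continuous and strictly positive (rapid dimension growth). Subsequent work has described traces \cite{ER} and a part of the Cuntz semigroup \cite{CT} of Villadsen algebras.

In this paper both restrictions are relaxed. From now on, the term AF-Villadsen algebra carries no growth condition, so that $r_A$ is only upper semicontinuous and may vanish.

\begin{thm}[Corollaries \ref{same-seed} and \ref{joint}]\label{main}
Let $A$ and $B$ be AF-Villadsen algebras with seed spaces $X$ and $Y$ of non-zero finite dimension. Assume that $X=Y$ is K-contractible and solid, or that $X$ and $Y$ are any two compact acyclic manifolds. If $r_A$ is continuous, then
$$A\cong B\iff(\Cu(A),[1_A])\cong(\Cu(B),[1_B])\iff\Inv(A)\cong\Inv(B).$$
\end{thm}

For instance, the Poincar\'e homology sphere with an open ball removed gives the same algebras as the interval, although no power of it is simply connected. Some restriction on the seed spaces is needed, by Corollary 5.7 of \cite{EN}. Continuity is automatic if $\Kz(A)$ has finitely many extreme states. In general it is exactly the right hypothesis:

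\begin{thm}[Theorem \ref{necessary}]
Let $A$ be an AF-Villadsen algebra with a K-contractible solid seed space $X$ of non-zero finite dimension. If $r_A$ is not continuous, then there is an AF-Villadsen algebra $B$ with seed space $X$ such that $\Inv(B)\cong\Inv(A)$ but $B\ncong A$.
\end{thm}

Every non-negative upper semicontinuous affine function occurs (Theorem \ref{range}); this answers the question in Remark 2.4 of \cite{EN}. Traces do not restore the classification:

\begin{thm}[Theorem \ref{traces}]
There are non-isomorphic AF-Villadsen algebras with seed space $[0,1]$ whose Elliott invariants are isomorphic by an isomorphism preserving the comparison radius function.
\end{thm}

Whether the Cuntz semigroup is complete in the discontinuous case is not settled here.

The absorption of small discrepancies by point evaluations, and the intertwining scheme, come from \cite{ELN} and \cite{EN}; the Chern class argument is Villadsen's. Strict positivity is avoided by counting the coordinates lost by a map, rather than the trace of its point evaluations. To change the seed space, the factors of a Cartesian power are collapsed one at a time, at different values of an auxiliary parameter. The result is recognized as a cube by the theorems of Edwards, Daverman, and Quinn, which grew out of the Cannon--Edwards double suspension theorem.

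\section{AF-Villadsen algebras and the function $r_A$}

\subsection{Standard maps and their loss}

Throughout, $X$ is a compact metric space with more than one point which is K-contractible, i.e., $\mathrm K_*(\C(X))\cong\mathrm K_*(\mathbb C)$. Its powers, which are given the maximum metric, are then K-contractible. Write $\varphi\sim_{F,\eps}\psi$ if there is a unitary $u$ with $\|u\varphi(f)u^*-\psi(f)\|<\eps$ for $f\in F$. A finite tuple $\theta$ of points will also denote the direct sum of the corresponding evaluations.

A \emph{block} over $X$ is an algebra
$$C=\bigoplus_{v\in V}\M_{N_v}(\C(X^{d_v})),\qquad N_v\ge1,\ d_v\ge0,$$
with $V$ a finite set of \emph{vertices}. A unital homomorphism $\varphi$ from $C$ to a block $D$ is \emph{standard} if, up to a permutation matrix, its component at each vertex $w$ of $D$ is
$$(f_v)\mapsto\mathrm{diag}\{f_v\circ\lambda: v\in V,\ \lambda\in\Lambda_{v,w}\},$$
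where each eigenvalue map $\lambda:X^{d_w}\to X^{d_v}$ is either constant or the projection onto an ordered set of $d_v>0$ coordinates, and no coordinate of $X^{d_w}$ is used twice. Let $c_{v,w}$ and $e_{v,w}$ be the numbers of projections and of constants in $\Lambda_{v,w}$; their sum $m_{v,w}$ is the multiplicity.

A function $t$ on $V$ will be identified with its push-forward $w\mapsto N_w^{-1}\sum_v m_{v,w}N_v\,t(v)$. Define the \emph{dimension ratio} of $C$ and the \emph{loss} of $\varphi$ by
$$\rho_C(v)=\frac{d_v}{N_v},\qquad \ell(\varphi)(w)=\frac1{N_w}\sum_v e_{v,w}d_v .$$
A composition of standard maps is standard, and counting coordinates gives
\begin{equation}\label{loss}
\rho_C\le\rho_D+\ell(\varphi),\qquad \ell(\psi\circ\varphi)\le\ell(\psi)+\ell(\varphi),
\end{equation}
with equality in the first if $\varphi$ uses all the coordinates.

\begin{defn}
A \emph{standard system} is a sequence of blocks $A_n$, with vertex sets $V_n$ and standard maps $\varphi_{n,k}:A_n\to A_k$, whose limit $A$ is simple and infinite-dimensional. (Summands with zero image in $A$ are discarded.) If the maps use all the coordinates, $A$ is an \emph{AF-Villadsen algebra} with seed space $X$.
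\end{defn}

In \cite{EN} one has, in addition, $d_v=N_v$ at the first stage and $d_v\ge1$ throughout. The examples of Section \ref{disc} respect this normalization. (Repeated evaluation points can be moved slightly apart without changing the limit.)

The ordered group $\Kz(A)$ is the dimension group of the multiplicity matrices. Let $S$ be its state space, and $[\tau]\in S$ the state induced by $\tau\in\T(A)$. A function $t$ on $V_n$ defines the element $s\mapsto\sum_v s(1_v)t(v)$ of $\Aff(S)$, and such \emph{vertex functions} are dense. The norm $\|t\|$ is always the supremum over $S$. We shall use without comment that $\min_{w\in V_k}N_w\to\infty$, and that a strict inequality between continuous affine functions from a finite stage, valid on $S$ (or on $\T(A)$), is valid at every vertex (or point) of all sufficiently late stages.

Write $\rho_n=\rho_{A_n}$. For an AF-Villadsen algebra, $\rho_n-\rho_k=\ell(\varphi_{n,k})\ge0$, so $\rho_n$ decreases to an upper semicontinuous affine function $\rho=\rho^A$ on $S$. If $\dim X<\infty$, set
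$$r_n=\tfrac12\dim(X)\,\rho_n,\qquad r_A=\tfrac12\dim(X)\,\rho .$$

\begin{defn}
A standard system is \emph{steady} if $\rho_n$ converges uniformly on $S$ (to a function again denoted by $\rho^A$) and $\sup_{k>n}\|\ell(\varphi_{n,k})\|\to0$.
\end{defn}

By Dini's theorem, the system of an AF-Villadsen algebra is steady if $\rho$ is continuous.

\subsection{Point evaluations}

Call $v\in V_n$ \emph{live} if every $\varphi_{n,k}$ has a non-constant eigenvalue map belonging to $v$. Otherwise, all the eigenvalue maps belonging to $v$ are constant for large $k$.

\begin{lem}\label{full}
Consider a standard system, $v\in V_n$, and a non-empty open set $O\subseteq X^{d_v}$. Assume that $v$ is live or that $O=X^{d_v}$. There is $c>0$ such that, for all large $k$ and all $w\in V_k$, at least $cN_w$ of the eigenvalue maps of $\varphi_{n,k}$ from $v$ to $w$ are constant with value in $O$.
\end{lem}

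\begin{proof}
It suffices to find one stage $k$ at which every vertex receives one such map, as then $c=1/\max_{w\in V_k}N_w$ works. If $v$ is not live, use that $1_v$ is full. If $v$ is live, its summand embeds in $A$. Take a non-zero function $f$ supported in $O$ and vanishing at some point $z$. By simplicity, some $\varphi_{n,k}(f1_v)$ vanishes nowhere. Evaluate it at a point of $X^{d_w}$ which all the projections belonging to $v$ send to $z$.
\end{proof}

\begin{lem}\label{simple}
Consider a sequence of blocks and standard maps. If, at step $n$, the constants in each $\Lambda_{v,w}$ form an $\eps_n$-net of $X^{d_v}$, where $\eps_n\to0$, then the limit is simple.
\end{lem}

\begin{proof}
Let $f\in A_n$ have non-zero image in the limit. Eigenvalue maps are $1$-Lipschitz, so the functions $\varphi_{n,k}(f)$ are equicontinuous. For large $k$, $\varphi_{n,k}(f)$ is therefore non-zero at some point of every $\eps_k$-net, and $\varphi_{n,k+1}(f)$ vanishes nowhere.
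\end{proof}

Recall the stable uniqueness theorem (Theorem A of \cite{D}; Theorem 7.5 of \cite{ELN}). If $Z$ and $Y$ are compact metrizable, $Z$ is K-contractible, and $\varphi,\psi:\C(Z)\to\M_n(\C(Y))$ are unital homomorphisms, then for any finite $F\subseteq\C(Z)$ and $\eps>0$ there is a tuple $\theta$ in $Z$ with $\varphi\oplus\theta\sim_{F,\eps}\psi\oplus\theta$. Let us put it in a relative form. Denote by $\Hom(\C(Z),\M_n)$ the compact space of unital homomorphisms.

\begin{lem}\label{su}
Given $Z$, $n$, $F$, and $\eps$ as above, there are a tuple $\theta$ and a continuous unitary-valued function $U$ on $\Hom(\C(Z),\M_n)^2$ such that $U(\chi,\chi)=1$ and
$$\|U(\chi,\chi')(\chi\oplus\theta)(f)U(\chi,\chi')^*-(\chi'\oplus\theta)(f)\|<\eps,\qquad f\in F .$$
The inequality persists if the points of $\theta$ are moved slightly.
\end{lem}

\begin{proof}
Take $Y=\Hom(\C(Z),\M_n)$, and compare the tautological homomorphism with a constant one, to within $\eps/3$. If $u$ is the resulting unitary, set $U(\chi,\chi')=u(\chi')^*u(\chi)$.
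\end{proof}

\begin{lem}\label{absorb}
Consider a standard system, a finite set $F\subseteq A_n$, and $\eps>0$. There is $\delta>0$ such that the following holds for all large $k$. If $\psi:A_n\to A_k$ is obtained from $\varphi_{n,k}$ by changing, at each $w\in V_k$, at most $\delta N_w$ eigenvalue maps, all belonging to live vertices, then $\psi\sim_{F,\eps}\varphi_{n,k}$.
\end{lem}

\begin{proof}
The vertices of $A_n$ can be treated separately. For a live vertex $v$, apply Lemma \ref{su} to $X^{d_v}$, $1\times1$ matrices, the matrix entries of $F$, and $\eps/N_v^2$. Let $O_1,\dots,O_m$ be neighbourhoods in which the points of $\theta$ may be moved, let $c$ be a common constant for them from Lemma \ref{full}, and take $\delta\le c/(m+1)$. At $w$, each $O_j$ contains the values of at least $m\delta N_w$ unchanged constants. So each changed map can be given its own $m$-tuple of unchanged constants in $O_1\times\dots\times O_m$. Apply Lemma \ref{su} in each of these mutually orthogonal corners.
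\end{proof}

\subsection{The range of the invariant}

\begin{thm}\label{range}
Let $(G,u)$ be a countable simple non-cyclic dimension group with order unit, and let $\rho\ge0$ be a real-valued upper semicontinuous affine function on its state space. There is an AF-Villadsen algebra $A$ with seed space $X$, ordered $\Kz$-group $(G,u)$, and $\rho^A=\rho$. If $\rho<1$, the normalization of \cite{EN} can be respected.
\end{thm}

\begin{proof}
Choose continuous affine functions $h_1>h_2>\cdots$ decreasing to $\rho$ (see Section I.1 of \cite{Al}), and an integer $M>h_1$, with $M=1$ if $\rho<1$. Take a Bratteli diagram for $(G,u)$, and set $d_v=MN_v$ on its first level.

Suppose that stage $n$ has been built, with $\rho_n>h_n$. Choose a vertex function $h'$ with $h_{n+1}<h'<h_n$, and $1/n$-nets $E_v\subseteq X^{d_v}$. Take a distant level of the diagram as stage $n+1$. Of the edges from $v$ to $w$, reserve $|E_v|$ for evaluation at $E_v$. Turn the other edges into $w$ into projections, one at a time, until the number $d_w$ of coordinates first exceeds $N_wh'(w)$; make the rest constant. If the level is distant enough, this is possible, and
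$$h_{n+1}<h'<\rho_{n+1}\le h'+\max_{v,w}d_v/N_w<h_n .$$
Thus $\rho_n\to\rho$, and the limit is simple by Lemma \ref{simple}.
\end{proof}

\section{The comparison property of $r_A$}

Let us show that $r_A$ is an invariant without any growth condition, by adapting Theorem 3.1 of \cite{EN}. Recall that $X$ is \emph{solid} if it contains a Euclidean ball of dimension $\dim X$. Call $h\in\Aff(S)$, $h\geq 0$, a \emph{gap function} if, for $a,b\in(A\otimes\mathcal K)^+$, the inequality $\dt(a)+h([\tau])<\dt(b)$ for all $\tau\in\T(A)$ implies $a\precsim b$.

Two known facts will be used. By Theorem 4.6 of \cite{T}, positive matrices over $\C(Y)$ with $\rank a(y)+\frac12\dim Y\le\rank b(y)$ for all $y$ satisfy $a\precsim b$. By \cite{CEI}, every element of $\Cu(A)$ is an increasing supremum of classes of matrices over finite stages. Let $g_t$ be $0$ on $[0,t]$, $1$ on $[2t,\infty)$, and linear in between. Compactness then gives:
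\begin{equation}\label{cpt}
\parbox{0.85\textwidth}{If $h$ is continuous and $h(\tau)<\dt(b)$ on a compact set of traces, then $h(\tau)<\tau(g_t(b'))$ on that set, for some $t>0$ and some $b'\precsim b$ from a finite stage.}
\end{equation}

\begin{thm}\label{comparison}
Let $A$ be an AF-Villadsen algebra whose seed space is solid and finite-dimensional. Then $r_A$ is the infimum of the gap functions. In particular, $(\Cu(A),[1_A])$ determines $\Inv(A)$.
\end{thm}

\begin{proof}
Let us first check that each $r_n$ is a gap function. Assume that $\dt(a)+r_n<\dt(b)$ on $\T(A)$. We may suppose that $a$ comes from a finite stage. For $\eps>0$, apply \eqref{cpt} to $\tau(g_\eps(a))+r_n$. The resulting inequality holds at a late stage $k$, where $r_k\le r_n$. So
$$\rank(a-2\eps)_+(y)+\tfrac12d_w\dim X<\rank b'(y),\qquad y\in X^{d_w},\ w\in V_k .$$
Hence $(a-2\eps)_+\precsim b'\precsim b$, and so $a\precsim b$.

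Now let $h\ge0$ satisfy $h(s_0)+3\delta<r_A(s_0)$ for some $s_0\in S$ and $\delta>0$, and let us show that $h$ is not a gap function. Choose $n$ with $1/N_v<\delta$ on $V_n$, and integers $m_v\ge0$ such that $h'(v)=m_v/N_v$ satisfies $h<h'<h+\delta$ on $S$. Since $r_k\ge r_A$, for each $k>n$ there is $w_k\in V_k$ with
\begin{equation}\label{wk}
r_k(w_k)>h'(w_k)+2\delta .
\end{equation}
Let $\nu_{v,k}$ be $N_{w_k}^{-1}$ times the sum of the Dirac measures at the constants of $\varphi_{n,k}$ from $v$ to $w_k$. Along a subsequence, $\nu_{v,k}\to\nu_v$ for each $v\in V_n$.

Put $j_v=\max\{0,\lfloor(d_v\dim X-1)/2\rfloor\}$. If $j_v>0$, then $X^{d_v}$ contains uncountably many disjoint $2j_v$-spheres, so one of them, $\Sigma_v$, has $\nu_v(\Sigma_v)=0$. Take a projection $p_v$ of rank $j_v$ over $\Sigma_v$ with non-zero top Chern class. Extend it over a closed neighbourhood $K_v$ so small that $\sum_vj_v\nu_v(K_v)<\delta$. Let $0\le\zeta_v\le1$ be continuous, equal to $1$ on $\Sigma_v$, and supported in $K_v$. Set
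$$a_v=1_{j_v},\qquad b_v=\zeta_vp_v\oplus(1-\zeta_v)1_{j_v}\oplus1_{m_v}.$$
If $j_v=0$, let $\Sigma_v$ be a point, $a_v=0$, and $b_v=1_{m_v}$. Then $a=(a_v)$ and $b=(b_v)$ satisfy $\dt(a)+h<\dt(b)$ on $\T(A)$.

Suppose that $a\precsim b$. As $a$ is a projection, this holds at all late stages $k$. Take $k$ in the subsequence, put $w=w_k$, and restrict to $\prod_v\Sigma_v^{c_{v,w}}\subseteq X^{d_w}$. There $b$ is equivalent to a vector bundle whose Chern class of index $J=\sum_vc_{v,w}j_v$ is non-zero, by the K\"unneth formula. The complement of the trivial bundle $a$ has the same Chern classes. Its rank is at most $N_w(h'(w)+\delta)$ for large $k$, since $\limsup_k\nu_{v,k}(K_v)\le\nu_v(K_v)$. Therefore $J\le N_w(h'(w)+\delta)$. But
$$J\ge\tfrac12d_w\dim X-\sum_vc_{v,w}\ge N_w(r_k(w)-\delta),$$
which contradicts \eqref{wk}.

For the last assertion, the compact elements of $\Cu(A)$ give the ordered $\Kz$-group, and its normalized functionals are the $\dt$.
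\end{proof}

\section{The isomorphism theorem}

In this section $X$ need not be solid or finite-dimensional. Let $A=\varinjlim(A_n,\varphi_{n,k})$ and $B=\varinjlim(B_m,\psi_{m,k})$ be the limits of steady systems over $X$. Suppose that their ordered $\Kz$-groups with unit have been identified, in such a way that $\rho^A=\rho^B$.

\begin{lem}\label{exist}
Let $\eta>0$ and let $n$ be sufficiently large. Let $\kappa:\Kz(A_n)\to\Kz(B_{m_1})$ be a unital positive lift of the identification. For all large $m$, the map $(\psi_{m_1,m})_*\circ\kappa$ is induced by a standard map $\alpha:A_n\to B_m$ with $\|\ell(\alpha)\|<\eta$.
\end{lem}

\begin{proof}
Take $n$ and $m_0$ so large that $\|\rho_n^A-\rho^B_{m_0}\|<\eta/3$ and $\|\ell(\psi_{m_0,m})\|<\eta/3$ for all $m>m_0$. For large $m$, at every vertex $w$ of $B_m$ one has $\max_vd_v/N_w<\eta/3$ and, by \eqref{loss},
$$\rho^A_n(w)<\rho^B_m(w)+\ell(\psi_{m_0,m})(w)+\eta/3 .$$
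To make all the eigenvalue maps into $w$ projections would take $N_w\rho_n^A(w)$ coordinates, and $N_w\rho_m^B(w)$ are available. Go through the maps in turn, making each a projection if enough coordinates remain, and a constant otherwise. If any is refused, fewer than $\max_vd_v$ coordinates are left over. Hence $\ell(\alpha)\le\ell(\psi_{m_0,m})+2\eta/3$.
\end{proof}

\begin{lem}\label{unique}
Let $F\subseteq A_n$ be finite and $\eps>0$. There are $\eta>0$ and $n_0>n$ with the following property. If $k>n'\ge n_0$, and $\gamma:A_{n'}\to A_k$ is a standard map with the multiplicities of $\varphi_{n',k}$ and with $\|\ell(\gamma)\|<\eta$, then
$$\varphi_{k,l}\circ\sigma\circ\gamma\circ\varphi_{n,n'}\sim_{F,\eps}\varphi_{n,l}$$
for some $l\ge k$ and some automorphism $\sigma$ of $A_k$ which permutes coordinates.
\end{lem}

\begin{proof}
Take $\delta$ from Lemma \ref{absorb} and put $\eta=\delta/2$. Choose $n_0$ so that $\|\ell(\varphi_{n',k})\|<\eta$ for $k>n'\ge n_0$, and so that only live vertices have non-constant eigenvalue maps in $\varphi_{n,n_0}$.

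For each $v\in V_{n'}$ and $w\in V_k$, match as many projections of $\gamma$ as possible with projections of $\varphi_{n',k}$. On either side the coordinate sets are disjoint, so one permutation of the coordinates of $X^{d_w}$ makes all matched pairs equal. This defines $\sigma$. At most $e_{v,w}(\gamma)+e_{v,w}(\varphi_{n',k})$ maps on either side remain unmatched.

Now compose with $\varphi_{n,n'}$. A constant of $\varphi_{n,n'}$ gives the same composite on both sides, and $v$ receives at most $d_v$ projections. So $\sigma\circ\gamma\circ\varphi_{n,n'}$ and $\varphi_{n,k}$ differ at $w$ in at most $N_w(\ell(\gamma)+\ell(\varphi_{n',k}))(w)$ eigenvalue maps, all belonging to live vertices. The function $\ell(\gamma)+\ell(\varphi_{n',k})$ is less than $\delta$ on $S$, and hence at every vertex of a late stage $l$. Lemma \ref{absorb} applies there.
\end{proof}

\begin{thm}\label{iso}
In the setting above, the identification of the $\Kz$-groups is induced by an isomorphism $A\cong B$.
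\end{thm}

\begin{proof}
Given $F\subseteq A_n$ and $\eps$, with constants $\eta$ and $n_0$ from Lemma \ref{unique}, call $\alpha:A_n\to B_m$ \emph{$(F,\eps)$-good} if $\alpha=\alpha'\circ\varphi_{n,n'}$, where $n'\ge n_0$, the map $\alpha'$ is standard and lifts the identification, and $\|\ell(\psi_{m,m'}\circ\alpha')\|<\eta/2$ for all $m'\ge m$. Good maps exist by Lemma \ref{exist}, \eqref{loss}, and steadiness.

Let $\alpha$ be $(F,\eps)$-good, and let $G\subseteq B_m$ and $\eps'$ be given, with constants $\eta'$ and $m_0$. By Lemma \ref{exist} there are $m'\ge m_0$ and a standard map $\beta'':B_{m'}\to A_k$ lifting the identification, with $\|\ell(\beta'')\|<\min\{\eta,\eta'\}/4$. Take $k$ so large that $\|\ell(\varphi_{k,l})\|<\eta'/4$ for all $l>k$, and that $\gamma=\beta''\circ\psi_{m,m'}\circ\alpha'$ has the multiplicities of $\varphi_{n',k}$. By \eqref{loss}, $\|\ell(\gamma)\|<\eta$. Let $\sigma$ and $l$ be given by Lemma \ref{unique}, and set
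$$\beta=\varphi_{k,l}\circ\sigma\circ\beta''\circ\psi_{m,m'} .$$
Then $\beta\circ\alpha\sim_{F,\eps}\varphi_{n,l}$, and $\beta$ is $(G,\eps')$-good, with the roles of $A$ and $B$ exchanged.

Iterate this with summable tolerances and exhausting finite sets, correcting each new map by a unitary before the next finite set is chosen. The approximate intertwining argument (Theorems 2.1 and 2.2 of \cite{El}) gives the isomorphism.
\end{proof}

Together with Theorem \ref{comparison}, this proves:

\begin{cor}\label{same-seed}
Theorem \ref{main} holds when $X=Y$ is K-contractible and solid.
\end{cor}

\section{Acyclic manifolds as seed spaces}

In this section manifolds are topological and may have a boundary, $I=[0,1]$, and a compact space is \emph{acyclic} if its reduced integral \v Cech cohomology vanishes. A compact acyclic manifold is solid and K-contractible. Besides the Vietoris--Begle theorem, and the $h$-cobordism, Poincar\'e, and annulus theorems in dimensions at least $6$ (see \cite{KS}), the following results will be used.

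\begin{itemize}
\item[(T1)] (Quinn \cite{Q2}, Edwards \cite{Ed}, Daverman \cite{Dav}.) If $Z$ is an ENR homology manifold without boundary, of dimension at least $4$, in which manifold points are dense, then $Z\times\R^2$ is a manifold.

\item[(T2)] (The thin $h$-cobordism theorem; Theorem 2.7 of \cite{Q1}.) Given a cube $D$, $n\ge6$, and $\eta>0$, there is $\delta>0$ as follows. Let $W$ be a compact $n$-manifold with boundary $\partial_0W\sqcup\partial_1W$, and let $\kappa:W\to D$ be continuous. Suppose that $W$ deformation retracts onto each $\partial_iW$ with tracks of $\kappa$-diameter less than $\delta$. Suppose also that any lift, over a subcomplex, of a map from a $2$-complex to $D$ extends to a lift to within $\delta$. Then there is a homeomorphism $\partial_0W\times I\to W$, the identity on $\partial_0W$, with tracks of $\kappa$-diameter less than $\eta$.

\item[(T3)] (Segal \cite{Se}; see also \cite{DN}.) For a finite connected pointed complex $Z$, the union of the spaces $\Hom(\C(Z),\M_n)$, each included in the next by adding the evaluation at the base point, has the reduced connective K-homology of $Z$ as its homotopy groups.
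\end{itemize}

\subsection{Two topological lemmas}

A \emph{box} in a cube is a non-empty product of relatively open intervals.

\begin{lem}\label{straighten}
Let $f:R\to D$ be a continuous map between cubes such that the preimage of every box is contractible, and let $\eps>0$. For some $k$ and $k'$ there is a homeomorphism $h:R\times I^k\to D\times I^{k'}$ with $\|\pr_D\circ h-f\circ\pr_R\|<\eps$.
\end{lem}

\begin{proof}
Write $D=[-1,1]^m$ and $R=[-1,1]^p$, use the maximum norm, and let $\eta<\eps/5$. Set
$$E=[-1-2\eta,1+2\eta]^m\times[-2,2]^{p}\times[-2,2]^6,$$
$$E_0=\{(y,x,z)\in E: x\in R,\ \|y-f(x)\|\le\eta,\ \|z\|\le1\}.$$
A shear of Euclidean space carries $E_0$ onto a standard cube, and identifies it with $R\times I^{m+6}$. So $W=E\setminus\mathrm{int}(E_0)$ is an annulus, with ends $\partial_0W=\partial E_0$ and $\partial_1W=\partial E$. Let $\kappa:E\to D$ send $(y,x,z)$ to the point of $D$ obtained by truncating the coordinates of $y$. A subscript $U$ will denote the part lying over a box $U\subseteq D$.

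The set $E_U$ is convex. The set $E_{0,U}$ projects onto the preimage under $f$ of a larger box, with convex fibres and local sections, so it is contractible too. Write $E_0=E_0'\times I^6$. Then
$$\partial_0W_U=(E'_{0,U}\times S^5)\cup((\partial E_0')_U\times I^6),$$
which is simply connected. The same goes for $\partial_1W_U$. By the Mayer--Vietoris and van Kampen theorems, applied to $E_U=E_{0,U}\cup W_U$, the space $W_U$ is simply connected.

By excision, $H_*(W_U,\partial_0W_U)=H_*(E_U,E_{0,U})=0$. The maps $\kappa$ and $\kappa|_{E_0}$ have acyclic point inverses, since the preimages of boxes are contractible. By the Vietoris--Begle theorem, $H_c^*(E_U,E_{0,U})=0$. Poincar\'e--Lefschetz duality then gives
$$H_j(W_U,\partial_1W_U)\cong H_c^{\dim W-j}(W_U,\partial_0W_U)=H_c^{\dim W-j}(E_U,E_{0,U})=0 .$$
Thus both inclusions $\partial_iW_U\subseteq W_U$ are homotopy equivalences of simply connected spaces, for every box $U$. The deformations and lifts required in (T2) can therefore be built, for any $\delta>0$, by induction over the skeleta of a fine triangulation.

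By (T2), $W$ is a collar with tracks of $\kappa$-diameter less than $\eta$. Stretching a thin inner collar of $E_0$ across it gives a homeomorphism $E_0\to E$ which changes $\kappa$ by less than $2\eta$. On $E_0$ one has $\|\kappa-f(x)\|\le\eta$, and on $E$ one has $\|\kappa-y/(1+2\eta)\|\le2\eta$. Rescaling $E$ to $D\times I^{p+6}$ gives $h$.
\end{proof}

\begin{defn}
Let $M$ be a compact acyclic manifold. A continuous surjection $q$ of $M$ onto a compact metrizable space $P$ is a \emph{collapse} if its point inverses are acyclic and every point of $P$ has an open neighbourhood over which $q$ is of the form $q_0\times\mathrm{id}_{[0,1)^j}$. Here $j\ge0$, and $q_0$ maps a manifold $M_0$ without boundary onto an ENR $P_0$ in which manifold points are dense.
\end{defn}

Homeomorphisms are collapses, and so are products of collapses.

\begin{lem}\label{collapse}
\begin{enumerate}
\item If $q:M\to P$ is a collapse, then $P\times I^7$ is a manifold.
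\item If $X$ is a compact acyclic manifold of dimension $d>0$, there is a collapse $X^8\to I^{8d}$ which is a homeomorphism over some open ball in the interior of the cube.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The manifold $M_0$ is orientable. By the Vietoris--Begle theorem and duality,
$$H_*(P_0,P_0\setminus p)\cong H_*(M_0,M_0\setminus q_0^{-1}(p))\cong\check H^{\dim M_0-*}(q_0^{-1}(p)),$$
so $P_0$ is a homology manifold. By (T1), $P_0\times\R^6$ is a manifold. Finally, $[0,1)^j\times I^7$ is locally homeomorphic to $\R^{j+6}\times[0,1)$.

(2) The boundary $\Sigma$ of $X^4$ is a homology sphere. Crushing the complement of an open collar gives a collapse of $X^4$ onto the cone $C\Sigma$. The square of this cone is the cone on the join $\Sigma*\Sigma$. Locally the join is the product of $\R^{4d-1}$ with the open cone on $\Sigma$, so it is a manifold by (T1). It is a simply connected homology sphere, and hence a sphere. So $(C\Sigma)^2$ is a cube.
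\end{proof}

\subsection{Collapsing one factor at a time}

Suppose for now that $X$ is a compact acyclic manifold of dimension $d\ge8$, with a collapse $\pi:X\to I^d$ which is a homeomorphism over an open ball $O$ in the interior. A collapse onto a cube forgets much of its domain. The next proposition shows that, in a high power, it can be refined to one which forgets almost nothing.

\begin{prop}\label{refine}
Let $M$ be a positive power of $X$, and let $q:M\to P=I^{\dim M}$ be a collapse. Let $F\subseteq\C(M)$ and $G\subseteq\C(P)$ be finite, and let $\eps>0$. There is a tuple $\theta$ in $M$ with the following property. For each $L$ there is $a$ such that, for every $t\ge1$, there are a collapse
$$q':M^{Lt}\times X^{2t+a}\to P':=P^{Lt}\times I^{d(2t+a)}$$
and a unital homomorphism $\psi:\C(M)\to\M_{(L+|\theta|)t}(\C(P'))$ satisfying
$$(q')^*\circ\psi\sim_{F,\eps}\bigoplus_{i=1}^{Lt}\pr_i^*\oplus\theta^{\oplus t},\qquad
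\psi\circ q^*\sim_{G,\eps}\bigoplus_{i=1}^{Lt}\pr_i^*\oplus q(\theta)^{\oplus t}.$$
\end{prop}

\begin{proof}
\emph{The tuple.} The manifold $M$ is homotopy equivalent to an acyclic finite complex. By (T3) and compactness, there are $z\in M$, an integer $K$, and a homotopy
$$\Psi:M\times I\to\Hom(\C(M),\M_{K+1}),\qquad\Psi(x,0)=\ev_x\oplus\ev_z^{\oplus K},\quad\Psi(x,1)=\ev_z^{\oplus(K+1)}.$$
Apply Lemma \ref{su}, with $n=K+1$ and $\eps/2$, to $(M,F)$ and to $(P,G)$, obtaining $(\theta_1,U_1)$ and $(\theta_2,U_2)$. Let $\theta$ consist of $K$ copies of $z$, of $\theta_1$, and of a lift of $\theta_2$ to $M$.

\emph{The space.} Given $L$, choose disjoint closed balls $B_1,\dots,B_L\subseteq O$ with centres $c_i$. Let $Q$ be the quotient of $M^L\times I^d$ obtained by applying $q$ to the $i$th factor on the slice $M^L\times\{c_i\}$, for each $i$. Let $f=(f_1,\dots,f_L):Q\to P^L$ be induced by $q^L$.

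The composite $q_Q:M^L\times X\to M^L\times I^d\to Q$ is a collapse. Indeed, away from the slices it is $\mathrm{id}\times\pi$. Near a slice it is locally the product of identity maps with
$$M_0\times\R^d\to(M_0\times\R^d)\cup_{q_0}P_0,$$
where $P_0$ is attached along $M_0\times\{0\}$. This adjunction space is an ENR, and the complement of $P_0$ in it is a dense open manifold.

For boxes $J_i\subseteq P$, the ENR $f^{-1}(\prod J_i)$ is a quotient of $\prod q^{-1}(J_i)\times I^d$ by a proper map with acyclic point inverses. By the Vietoris--Begle theorem, both spaces are acyclic. As the point inverses are connected, the map is onto on fundamental groups. A loop in the $i$th factor can be moved to the slice $c_i$, where its image factors through $J_i$ and so contracts. Hence $f^{-1}(\prod J_i)$ is simply connected, and therefore contractible.

In particular, $Q$ is contractible. By Lemma \ref{collapse}(1), $Q\times I^{d-1}$ is a contractible manifold. So $R=Q\times I^d$ is a contractible manifold with simply connected boundary, that is, a cube.

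\emph{The homomorphism.} Let $\zeta_i:I^d\to I$ be continuous, supported in $B_i$, with $\zeta_i(c_i)=1$. At $(x,c)\in M^L\times I^d$, consider the representation $\ev_{x_1}\oplus\dots\oplus\ev_{x_L}\oplus\theta$; when $c\in B_i$, replace its summand $\ev_{x_i}\oplus\ev_z^{\oplus K}$ by $\Psi(x_i,\zeta_i(c))$. This depends continuously on $(x,c)$, and does not depend on $x_i$ when $c=c_i$. It therefore defines $\psi_0:\C(M)\to\M_{L+|\theta|}(\C(Q))$.

Over $B_i$, let the unitary $U_1(\Psi(x_i,\zeta_i(c)),\Psi(x_i,0))$ act on the modified summand and $\theta_1$. It equals $1$ on the boundary of $B_i$, so these unitaries, extended by $1$, fit together. Hence
$$q_Q^*\circ\psi_0\sim_{F,\eps/2}\bigoplus_{i=1}^L\pr_i^*\oplus\theta .$$
Similarly, use $U_2(\Psi(x_i,\zeta_i(c))\circ q^*,\Psi(x_i,0)\circ q^*)$. At $c=c_i$ this depends only on $q(x_i)$, so it is a function on $Q$. Hence
$$\psi_0\circ q^*\sim_{G,\eps/2}\bigoplus_{i=1}^Lf_i^*\oplus q(\theta)\qquad\text{in }\M_{L+|\theta|}(\C(Q)).$$

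\emph{The coordinates.} Apply Lemma \ref{straighten} to $R\to Q\to P^L$. After enlarging $k$ to a multiple $da$ of $d$, one has a homeomorphism
$$h:R\times I^{da}\to P^L\times I^{2d}\times I^{da}$$
whose first component is so close to $f$ that the functions of $G$ change by less than $\eps/2$. Apply $h$ to the $t$ factors of $R^t\times I^{da}$ in succession, each time reusing the last cube $I^{da}$. This gives a homeomorphism $H:R^t\times I^{da}\to P'$. The errors do not accumulate, since the estimate on $h$ is uniform in the variable of $I^{da}$. Set
$$q'=H\circ((q_Q\times\pi)^t\times\pi^a),$$
and let $\psi$ be the direct sum of the $t$ copies of $\psi_0$, transported by $H$.
\end{proof}

\begin{thm}\label{to-interval}
Let $X$ be any compact acyclic manifold of non-zero dimension, and let $A$ be an AF-Villadsen algebra with seed space $X$ and with $r_A$ continuous. Then $A$ is isomorphic to the limit $B$ of a steady system over $[0,1]$, by an isomorphism under which $\rho^B=2r_A$.
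\end{thm}

\begin{proof}
By Theorem \ref{range}, there is an AF-Villadsen algebra over $X^8$ with the $\Kz$-group of $A$ and with limit ratio $\rho^A/8$. Regarded as an algebra over $X$, it has ratio $\rho^A$, so it is isomorphic to $A$ by Theorem \ref{iso}. By Lemma \ref{collapse}(2), we may therefore assume that $X$, $d$, and $\pi$ are as above.

Let us construct stages $n_1<n_2<\cdots$ and collapses $q_v:X^{d_v}\to I^{dd_v}$, $v\in V_{n_j}$, starting with $q_v=\pi^{d_v}$. They give embeddings
$$\iota_j=\bigoplus_v q_v^*:\ B_j:=\bigoplus_{v\in V_{n_j}}\M_{N_v}(\C(I^{dd_v}))\to A_{n_j}.$$
Suppose that step $j$ has been reached, and let finite sets $F\subseteq A_{n_j}$ and $G\subseteq B_j$, and $\eps>0$, be given. Take $\delta$ from Lemma \ref{absorb}, with $\delta\max_vd_v<2^{-j}$. For each live $v$, apply Proposition \ref{refine} to $q_v$, the matrix entries of $F$ and $G$, and $\eps/N_v^2$, obtaining $\theta_v$. Choose $L$ with $(|\theta_v|+2)/L<\delta/2$ for all $v$, and let $a_v$ be the corresponding numbers. Let $n_{j+1}$ be large; in particular, only live vertices then have projections in $\varphi_{n_j,n_{j+1}}$.

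For $v$ live and $w\in V_{n_{j+1}}$, let $t$ be the largest positive integer with
$$t(L+|\theta_v|+2)+a_v\le c_{v,w},$$
or $t=0$ if there is none. Keep $Lt$ of the projections from $v$ to $w$, and replace the others by constants, among them $t$ copies of $\theta_v$. The number replaced is at most $\frac\delta2c_{v,w}+a_v+L+|\theta_v|+2$. For $n_{j+1}$ large, the total at $w$ is at most $\delta N_w$. So the resulting standard map $\varphi'$ satisfies $\varphi'\sim_{F,\eps}\varphi_{n_j,n_{j+1}}$.

If $t\ge1$, at least $2t+a_v$ coordinates have been freed, and Proposition \ref{refine} gives $q'$ and $\psi$ for the pair $(v,w)$. Let $q_w$ be the product of these collapses $q'$ and of copies of $\pi$ on the remaining coordinates. Let $\psi_j:A_{n_j}\to B_{j+1}$ be the direct sum of the maps $\psi$ (amplified by $\M_{N_v}$) and of the remaining constants of $\varphi'$. Let $\chi_j:B_j\to B_{j+1}$ be the standard map with, for each $(v,w)$, the $Lt$ projections onto $I^{dd_v}$, and the constant $q_v(y)$ for each constant $y$ of $\varphi'$. Then
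$$\iota_{j+1}\circ\psi_j\sim_{F,2\eps}\varphi_{n_j,n_{j+1}},\qquad\psi_j\circ\iota_j\sim_{G,\eps}\chi_j .$$
With the finite sets and tolerances chosen as in Theorem \ref{iso}, approximate intertwining gives $A\cong B:=\varinjlim(B_j,\chi_j)$, compatibly with the common multiplicity matrices. Finally,
$$\rho_j^B=d\,\rho^A_{n_j},\qquad\ell(\chi_j)=d\,\ell(\varphi')\le d\,(\rho^A_{n_j}-\rho^A_{n_{j+1}}+2^{-j}).$$
By \eqref{loss} the new system is steady, and $\rho^B=d\rho^A=2r_A$.
\end{proof}

\begin{cor}\label{joint}
Theorem \ref{main} holds when $X$ and $Y$ are compact acyclic manifolds.
\end{cor}

\begin{proof}
By Theorem \ref{comparison}, it remains to show that $\Inv(A)\cong\Inv(B)$ implies $A\cong B$. Apply Theorem \ref{to-interval} to both algebras, and then Theorem \ref{iso} over $[0,1]$.
\end{proof}

\section{Discontinuous comparison radius functions}\label{disc}

\subsection{The necessity of continuity}

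\begin{thm}\label{necessary}
Let $A$ be an AF-Villadsen algebra with a solid seed space $X$ of non-zero finite dimension, and assume that $r_A$ is not continuous. There are AF-Villadsen algebras $A'$ and $A''$ with seed space $X$, both with invariant $\Inv(A)$, such that $(\Cu(A'),[1])\ncong(\Cu(A''),[1])$. In particular, one of them is not isomorphic to $A$.
\end{thm}

\begin{proof}
Consider the following property, which by Theorem \ref{comparison} depends only on $(\Cu,[1])$:
\begin{itemize}
\item[(P)] There is a continuous affine function $g$ on the trace simplex such that, for every $s\in S$, one has $\max\{g(\tau):[\tau]=s\}=\rho(s)$.
\end{itemize}
We shall change only the positions of the evaluation points, once so that (P) holds and once so that it fails.

As $\rho$ is upper semicontinuous but not continuous, there are $\delta>0$ and $s_j\to s_\infty$ in $S$ with $\rho(s_j)\le\rho(s_\infty)-\delta$. Telescope the system inductively, and pass to a subsequence of $(s_j)$, as follows. At stage $n$, fix $1/n$-nets $E_v\subseteq X^{d_v}$, and choose $s_n$ with
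\begin{equation}\label{close}
\sum_{v\in V_n}|s_n(1_v)-s_\infty(1_v)|<2^{-n}.
\end{equation}
Using Lemma \ref{full}, take stage $n+1$ so far out that, for all $v\in V_n$ and $w\in V_{n+1}$,
\begin{equation}\label{far}
e_{v,w}\ge|E_v|,\qquad\sum_{v'\in V_n}|E_{v'}|(d_{v'}+N_{v'})<2^{-n}N_w,\qquad N_v\,(\rho_{n+1}-\rho)(s_n)<2^{-n}.
\end{equation}
In both new systems, $|E_v|$ of the constants from $v$ to $w$ will be the points of $E_v$, and all the others will be a single point $z_v$. The limits are simple by Lemma \ref{simple}, and they have invariant $\Inv(A)$.

\emph{The algebra $A'$.} Fix points $x_0\ne x_1$ of $X$ and a continuous $\zeta:X\to[0,1]$ with $\zeta(x_i)=i$. Take $z_v=(x_0,\dots,x_0)$. Define $\gamma_n\in\Aff(\T(A_n))$ by
$$\gamma_n(y)=\frac1{N_v}\sum_{i=1}^{d_v}\zeta(y_i),\qquad y\in X^{d_v}.$$
Only the nets contribute to $\gamma_n-\gamma_{n+1}$, so $0\le\gamma_n-\gamma_{n+1}\le2^{-n}$ by \eqref{far}. Thus $\gamma_n$ converges uniformly to some $g$, and $g\le\rho$ since $\gamma_n\le\rho_n$. Given $s$, consider the trace of $A_k$ with mass $s(1_w)$ at the point $(x_1,\dots,x_1)$ of each vertex $w$. For $n\le k$, the value of $\gamma_n$ on it is at least $\rho_k(s)\ge\rho(s)$. A limit point $\tau$ of these traces has $[\tau]=s$ and $g(\tau)\ge\rho(s)$. So (P) holds.

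\emph{The algebra $A''$.} Choose countable dense subsets of the self-adjoint parts of the blocks. List their elements as $a_1,a_2,\dots$, each occurring infinitely often, with $a_n$ from a stage at most $n$. Inductively, regard $a_n$ as an element of $A_n$, and let $z_v$, $v\in V_n$, be a point of $X^{d_v}$ at which the normalized trace of $a_n$ attains its maximum $M_v$.

For $k>n$, choose at each $w\in V_k$ a point which every projection of $\varphi_{n,k}$ sends to the appropriate $z_v$, and give it mass $s_n(1_w)$. At these points all the eigenvalue maps of $\varphi_{n,k}$ take the values $z_v$, with two kinds of exception. The first kind evaluate at a net in the first step; their total weight is less than $2^{-n}$, by \eqref{far}. The second kind are projections in the first step and become constant later. Each of these loses at least one coordinate of $A_{n+1}$, so their total weight is at most $\max_vN_v\,(\rho_{n+1}-\rho_k)(s_n)<2^{-n}$. Letting $k\to\infty$ and using \eqref{close}, one obtains a trace $\tau_n$ of $A''$ with $[\tau_n]=s_n$ and
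$$\tau_n(a_n)\ge\sum_vs_\infty(1_v)M_v-5\cdot2^{-n}\|a_n\|\ge\max_{[\tau]=s_\infty}\tau(a_n)-5\cdot2^{-n}\|a_n\| .$$
Suppose that $g$ satisfies (P), and take a listed element $a$ with $|g(\tau)-\tau(a)|<\delta/3$ for all $\tau$. For the infinitely many $n$ with $a_n=a$,
$$\rho(s_\infty)-\delta\ge\rho(s_n)\ge g(\tau_n)\ge\rho(s_\infty)-2\delta/3-5\cdot2^{-n}\|a\| .$$
This is impossible for large $n$, so (P) fails.
\end{proof}

\subsection{Adding the trace simplex}

\begin{thm}\label{traces}
There are AF-Villadsen algebras $A^{(0)}$ and $A^{(1)}$ with seed space $I=[0,1]$, and an isomorphism of their Elliott invariants which preserves the comparison radius function, such that $(\Cu(A^{(0)}),[1])\ncong(\Cu(A^{(1)}),[1])$.
\end{thm}

\begin{proof}
\emph{Construction.} Let $Z$ be one of the sets $Z_0=\{0,\frac12\}$ and $Z_1=[0,\frac12]$. Stage $n\ge0$ has vertices $0,\dots,n$, all with matrix size $N_n$. Vertex $0$ carries $I^{d_n}$, vertex $j\ge1$ carries $I^{d_{j-1}}$, and $d_0=N_0=1$. Let $E_n$ be a union of $2^{-n}$-nets of these spaces. Choose $c_n>2^n(|E_n|+1)$ so large that, for both choices of $Z$, every probability measure on $Z^{d_n}$ is within $2^{-n}$ of an average of $c_n-1$ Dirac measures, in the Kantorovich metric. Put $d_{n+1}=c_nd_n$ and $N_{n+1}=(c_n+|E_n|)N_n$.

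Each vertex of stage $n+1$ receives the evaluations at $E_n$, and $c_n$ further maps:
\begin{itemize}
\item vertex $0$ receives the $c_n$ projections from vertex $0$;
\item vertex $j$, $1\le j\le n$, receives from vertex $j$ the identity and $c_n-1$ evaluations at the origin;
\item vertex $n+1$ receives from vertex $0$ the identity and $c_n-1$ evaluations at points of $Z^{d_n}$, whose average we call $\mu_n$.
\end{itemize}
The limit $A$ is simple by Lemma \ref{simple}, and $\gamma:=\lim d_n/N_n>0$.

Let $\mathcal P$ be the inverse limit of the simplices of probability measures on $I^{d_n}$, under averaging over the $c_n$ projections. Let $\mathcal P_Z$ be the proper closed face of measures carried by the sets $Z^{d_n}$. A measure at level $n$ extends to an element of $\mathcal P$ by repeating its variable periodically; regard $\mu_n$ in this way as an element of $\mathcal P_Z$. Periodic points are extreme and dense, so $\mathcal P$ and $\mathcal P_Z$ are Poulsen simplices (as in Theorem 4.5 of \cite{ELN}). By \cite{LOS}, the Poulsen simplex is unique, and affine homeomorphisms between its proper closed faces extend. So there is an affine automorphism $\alpha$ of $\mathcal P$ with $\alpha(\mathcal P_{Z_0})=\mathcal P_{Z_1}$.

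Fix a sequence $(\nu_n)$ in $\mathcal P_{Z_0}$ all of whose tails are dense. For $A^{(0)}$, take $Z=Z_0$ and $\mu_n$ within $2^{-n}$ of $\nu_n$ at level $n$. For $A^{(1)}$, take $Z=Z_1$ and $\mu_n$ within $2^{-n}$ of $\alpha(\nu_n)$ at level $n$.

\emph{The invariants.} Omitting the nets and the identity maps changes the $n$th map between the spaces $\Aff(\T(A_n))$ by at most $2^{1-n}$ in norm. The limit is therefore unchanged, and one obtains
$$\Aff(\T(A))\cong\{(h,t)\in\Aff(\mathcal P)\oplus\ell^\infty: t_{n+1}-h(\mu_n)\to0\}.$$
Here a function $(f_0,\dots,f_n)$ of norm one from stage $n$ is sent to within $2^{2-n}$ of
$$\big(f_0,\ (f_1(0),\dots,f_n(0),f_0(\mu_n),f_0(\mu_{n+1}),\dots)\big).$$
The image of $\Kz$ consists of pairs with $h$ constant, and is the same for both algebras. For every $h$, the difference $h(\mu_n)-h(\nu_n)$ for $A^{(0)}$, and $h(\mu_n)-h(\alpha(\nu_n))$ for $A^{(1)}$, tends to $0$. So $(h,t)\mapsto(h\circ\alpha^{-1},t)$ gives an isomorphism of Elliott invariants which is the identity on $\Kz$. It preserves $r$, which depends only on the numbers $c_{v,w}$ and $e_{v,w}$.

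Every trace is a countable convex combination of an element of $\mathcal P$ and of the traces $\tau_j:(h,t)\mapsto t_j$. One has $\rho=\gamma$ on $\mathcal P$ and $\rho(\tau_j)=0$. So
$$\Phi:=\overline{\{\tau:r_A([\tau])=0\}}$$
is the closed convex hull of the $\tau_j$, and contains $\mathcal P_Z$. Let $\Gamma_n$ be the subset of the spectrum of $A_n$ consisting of $Z^{d_n}$ and the origins of the vertices $1,\dots,n$. The description above gives:
\begin{itemize}
\item[(a)] if $0\le f\le1$ is central in $A_n$ and vanishes on $\Gamma_n$, then $\tau(f)\le2^{2-n}$ for $\tau\in\Phi$;
\item[(b)] the trace of $A_n$ at a point of $\Gamma_n$ is within $2^{2-n}$ of the restriction of some $\tau\in\Phi$.
\end{itemize}
By Theorem \ref{comparison}, the following property depends only on $(\Cu(A),[1])$.
\begin{itemize}
\item[(Q)] Let $p$ be a projection and $b$ a positive element of $A\otimes\mathcal K$, with $\tau(p)<\dt(b)$ on $\Phi$, and let $\eps>0$. There is $h\in\Aff(\T(A))$, with $h<\eps$ on $\Phi$, such that $p\precsim b\oplus c$ whenever $\dt(c)>h(\tau)$ on $\T(A)$.
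\end{itemize}

\emph{$A^{(0)}$ has property} (Q). By \eqref{cpt}, we may assume that $p,b\in\M_m(A_n)$, that $p$ is constant and diagonal, and that $\tau(p\oplus q)<\tau(g_t(b))$ on $\Phi$ for some $t>0$. Here $q\in A_n$ is constant and diagonal, of rank one at each vertex. Put $\xi_0=1/(2(m+1)N_n)$. Choose $k$ so large that $(m+1)2^{2-k}/\xi_0<\eps$ and, using (b), that $\rank(p\oplus q)<\rank b$ on $\Gamma_k$.

As $\Gamma_k$ is finite, $p\oplus q\precsim b$ over a closed neighbourhood $K$ of it. Choose central positive contractions $f,f'\in A_k$ with $f=1$ off $K$, with $f'=1$ wherever $f>0$, and with $f'=0$ on $\Gamma_k$. Then
$$(1-f)(p\oplus q)\precsim b,\qquad p\precsim(1-f)p\oplus fp .$$
Set $h(\tau)=(m+1)\tau(f')/\xi_0$. By (a), $h<\eps$ on $\Phi$. If $\dt(c)>h$, then by \eqref{cpt} there is $c'\precsim c$ at a later stage $l$ with $\rank c'(y)>(m+1)N_l\,\xi(y)/\xi_0$, where $\xi(y)$ is the normalized trace of $f'(y)$.

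Over $\{\xi\ge\xi_0\}$ one has $fp\precsim c'$, by the rank theorem of \cite{T}. Over $\{\xi\le2\xi_0\}$ one has
$$\rank(fp)\le m\xi N_l\le(1-\xi)N_l/N_n\le\rank((1-f)q).$$
Diagonal elements are compared by their ranks (Section 2 of \cite{CT}), so $fp\precsim(1-f)q$ there. A partition of unity now gives $fp\precsim(1-f)q\oplus c'$, and hence $p\precsim b\oplus c$.

\emph{$A^{(1)}$ does not have property} (Q). Choose $n$ with $d_n\ge4$ and $1/N_n+2^{1-n}<\gamma/16$, and put $j=\lfloor(d_n-1)/2\rfloor\ge d_n/4$. Take a $2j$-sphere $\Sigma\subseteq Z_1^{d_n}$. As in Theorem \ref{comparison}, choose $b$ at stage $n$, of rank between $j$ and $2j$ everywhere, whose restriction to $\Sigma$ is a bundle of rank $j$ with non-zero top Chern class. Let $p$ be constant of rank $j-1$.

Suppose that (Q) gives $h$ for $\eps=\gamma/16$. Increasing $h$ slightly, assume that it comes from a finite stage, where it is bounded by an integer $H$. By (b), choose $k>n$ with $h<\eps$ on $\Gamma_k$ and $1/N_k+2^{1-k}H<\gamma/16$. Let $f\in A_k$ be central and positive, vanishing exactly on $\Gamma_k$, and set
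$$c=1_{\lceil\eps N_k\rceil}\oplus f1_{HN_k}.$$
Then $\dt(c)>h$ on $\T(A)$, so $p\precsim b\oplus c$ at some stage $l>k$.

Restrict to $\Sigma^{d_l/d_n}$ at vertex $0$. There $b\oplus c$ is equivalent to a bundle with non-zero Chern class of index $jd_l/d_n\ge\gamma N_l/4$. The proportion of constants among the eigenvalue maps from stage $i$ to this vertex is at most $2^{1-i}$. So the rank of this bundle exceeds that of $p$ by at most
$$N_l\,(1/N_n+2^{1-n}+\eps+1/N_k+2^{1-k}H)<\gamma N_l/4 .$$
This is a contradiction.
\end{proof}

\begin{rem}
The algebras of this section are distinguished by their Cuntz semigroups. Is the Cuntz semigroup, with the class of the unit, a complete invariant for all AF-Villadsen algebras over a fixed K-contractible seed space? Does a singular seed space of constant local dimension, such as the tripod, give algebras other than those of the interval? The arguments above do not decide either question.
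\end{rem}

\end{document}
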